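\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Singly exponential stability for typical piecewise constant anisotropic conductivities in EIT on arbitrary tetrahedral meshes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider electrical impedance tomography (EIT) in a three-dimensional polyhedron. The conductivity is a positive definite matrix on each cell of a known but arbitrary mesh of $N$ tetrahedra, and the data are the responses to $O(N^2)$ explicit currents. We prove that, after a small random perturbation of any such conductivity, all $6N$ entries are with high probability locally Lipschitz stable functions of the data. There is no change-of-variables ambiguity, and the logarithm of the stability constant is polynomial in $N$. If the cells are filled from a randomly perturbed catalogue of $k$ anisotropic materials, the result is global: all $k^N$ arrangements are distinguished by data with polynomially many digits. Randomness cannot be dispensed with. We construct a finite catalogue for which the instability is doubly exponential in $N$, even modulo changes of variables. The positive results combine an explicit bound for the Fr\'echet derivative at one special conductivity with Cartan's lemma. The example comes from a hyperbolic automorphism of the torus.
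\end{abstract}

\noindent{\bf Key words}: EIT; anisotropy; simplicial meshes; Lipschitz stability; finite measurements; smoothed analysis

\noindent{\bf Mathematics Subject Classification}: 35R30, 35J25

\section{Introduction}

Let $\Omega\subset\R^3$ be a polyhedral Lipschitz domain contained in the unit ball, with $\R^3\setminus\overline\Omega$ connected. A conductivity $\gamma$ is a bounded, uniformly positive field of real symmetric matrices. For a current $f\in H^{-1/2}(\partial\Omega)$ with $\langle f,1\rangle=0$, the potential $u^f\in H^1(\Omega)/\R$ solves
\[
\int_\Omega\gamma\nabla u^f\cdot\nabla v\,dx=\langle f,v\rangle,\qquad v\in H^1(\Omega).
\]
We use the norm $\|f\|=\sup\{\langle f,v\rangle:\|\nabla v\|_{L^2(\Omega)}\le1\}$. The \emph{forward operator} assigns to $\gamma$ its Neumann-to-Dirichlet map, viewed as the bilinear form
\[
F(\gamma)(f,g)=\langle g,u^f\rangle ,
\]
and $\|F(\gamma)\|$ is the norm of this form. EIT, or the Calder\'on problem \cite{Cal}, asks for $\gamma$ given $F(\gamma)$. If $\Phi$ is a bi-Lipschitz homeomorphism of $\overline\Omega$ that fixes the boundary, then $\gamma$ has the same data as
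\[
\Phi_*\gamma=\bigl(|\det D\Phi|^{-1}D\Phi\,\gamma\,D\Phi^T\bigr)\circ\Phi^{-1}.
\]
For smooth conductivities, the recent preprint \cite{OAI} shows that this is the only ambiguity.

In computations $\gamma$ is constant on the cells of a mesh. For scalar values, Alessandrini and Vessella \cite{AV} proved Lipschitz stability, and Gaburro and Sincich \cite{GS} extended it to scalar multiples of a known tensor. For unknown tensors, Alessandrini, de Hoop and Gaburro \cite{ADG} proved uniqueness when the interfaces are curved. De Hoop, Furuya, Lin, Nakamura and Vashisth \cite{dH} took up flat interfaces. They obtained almost sure local Lipschitz stability on special planar tilings with exposed corners, and asked about three dimensions, other tilings, and a common mesh for background and perturbation. C\^arstea \cite{Car} proved uniqueness when every cell is accessible through three faces. Garde \cite{Ga} has now settled the qualitative theory on simplicial meshes. He showed that equal data imply a piecewise affine change of variables, that the kernel of the derivative at $\gamma=I$ consists of the motions of interior vertices, and that uniqueness and Lipschitz stability hold on an open set of full measure. In his theorems finitely many generic, nonconstructive measurements suffice.

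These anisotropic results do not say how the stability constant depends on the number $N$ of cells. That dependence decides how many digits of data a reconstruction needs, and how close to the solution an iteration must start. Rondi \cite{Ro} showed that growth like $\exp(cN^{1/5})$ is unavoidable even for scalar values. Upper bounds that are exponential in a power of $N$, with polynomially many measurements, were recently obtained for mollified scalar conductivities on a cubic grid \cite{AAFS}. See also \cite{Rand} for Lipschitz stability with high probability under suitable priors. We know of no earlier bound for unknown tensors.

Here we prove that the anisotropic problem is typically in the same singly exponential regime, on every mesh, and that in the worst case it is not. ``Typically'' is meant in the sense of smoothed analysis \cite{ST}: an arbitrary instance is subjected to a small random perturbation.

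\medskip
We fix the notation. A \emph{mesh} is a conforming triangulation $\mathcal T$ of $\Omega$ into $N$ tetrahedra, called cells. We let $h\le1/2$ be a number such that every cell contains a ball of radius $h$. No other regularity is assumed. Let $\Sy^n$ be the space of $n$-tuples of real symmetric $3\times3$ matrices, with the maximum $\|\cdot\|_\infty$ of the operator norms. For $K\ge2$ let $\Sy^n_K$ consist of the tuples with all eigenvalues in $[K^{-1},K]$. Matrix fields that are constant on the cells are identified with elements of $\Sy^N$. For $0<s\le1/(2K)$, a \emph{random $s$-perturbation} of a tuple in $\Sy^n_K$ is obtained by adding to each matrix an independent symmetric matrix, uniformly distributed in the ball of radius $s$.

The currents are explicit and depend on the mesh only through $N$:
\[
\cJ_m=\{\partial_\nu p:\ p\text{ a harmonic polynomial of degree at most }m\},\qquad m=8N .
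\]
This space has dimension $m(m+2)$. We write $F_m(\gamma)$ for the restriction of $F(\gamma)$ to $\cJ_m\times\cJ_m$. Since $\|F_m\|\le\|F\|$, the stability estimates below also hold for $F$. Throughout, $C$ and $c$ are positive constants that depend only on $\Omega$ and $K$.

\subsection{Unrestricted cell values}

\begin{theorem}\label{thm:local}
Let $\mathcal T$ be any mesh, let $\gamma$ be a random $s$-perturbation of any element of $\Sy^N_K$, and let $0<\delta<1$. Put
\[
\kappa=\exp\Bigl(CN^2\log\frac Nh\,\log\frac N{s\delta}\Bigr).
\]
With probability at least $1-\delta$,
\begin{equation}\label{eq:local}
\|\tau-\sigma\|_\infty\le\kappa\,\|F_m(\tau)-F_m(\sigma)\|
\end{equation}
for all $\tau,\sigma\in\Sy^N$ within distance $1/\kappa$ of $\gamma$. Moreover, $F_m'(\gamma)$ is almost surely injective on $\Sy^N$.
\end{theorem}

On quasi-uniform meshes, with $s$ and $\delta$ negative powers of $N$, this gives $\kappa=\exp(O(N^2\log^2N))$.

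\subsection{Finitely many materials}

A \emph{catalogue} is a tuple $(A_1,\dots,A_k)$ of positive definite matrices. An \emph{arrangement} is a map $a:\mathcal T\to\{1,\dots,k\}$. It defines the conductivity $\gamma^a$ that equals $A_{a(D)}$ on the cell $D$. Neighbouring cells may carry the same material, so the generic jump condition of \cite{Ga} need not hold. In this setting the result is global.

\begin{theorem}\label{thm:global}
Let $\mathcal T$ be any mesh, let $k\ge2$, let the catalogue be a random $s$-perturbation of any element of $\Sy^k_K$, and let $0<\delta<1$. With probability at least $1-\delta$,
\[
\|F_m(\gamma^a)-F_m(\gamma^{a'})\|\ge\exp\Bigl(-CN^2\log\frac{Nk}h\,\log\frac k{s\delta}\Bigr)
\]
for all pairs of distinct arrangements $a,a'$ simultaneously.
\end{theorem}

The dependence on $k$ is logarithmic, so the catalogue may be an exponentially fine net of tensors.

Some conductivities must be excluded from both theorems, because moving a vertex can leave the data unchanged. One might expect uniform singly exponential bounds once changes of variables are factored out. This is false. Let $\varphi=(1+\sqrt5)/2$.

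\begin{theorem}\label{thm:worst}
Let $\Omega=(-\frac12,\frac12)^3$. There are a finite catalogue and constants $N_0,c_0,C_0>0$ with the following property. For every integer $L\ge2$ there is a mesh with $N\le N_0L$ and $h\ge c_02^{-L}$, whose cells belong to a fixed finite set of similarity classes, and there are two arrangements whose conductivities satisfy
\[
\|F(\gamma_1)-F(\gamma_2)\|\le C_0\exp(-\varphi^L),\qquad
\|\Phi_*\gamma_1-\gamma_2\|_{L^\infty}\ge c_08^{-L}
\]
for every bi-Lipschitz homeomorphism $\Phi$ of $\overline\Omega$.
\end{theorem}

On these meshes the separation in Theorem \ref{thm:global} is $\exp(-O(L^3))$ for fixed $s$ and $\delta$. A typical catalogue thus needs polynomially many digits of data, and this one needs exponentially many.

\subsection{Recovery and the idea of the proofs}

By \eqref{eq:local} and Lemma \ref{lem:hol} below,
\[
\|F_m(\tau)-F_m(\sigma)-F_m'(\sigma)[\tau-\sigma]\|\le C\kappa\|\tau-\sigma\|_\infty\|F_m(\tau)-F_m(\sigma)\| .
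\]
After enlarging the constant in $\kappa$, the tangential cone condition therefore holds in the ball of radius $\kappa^{-2}$ about $\gamma$. This is the standard hypothesis for local convergence of the Landweber and Levenberg--Marquardt iterations \cite{KNS}. It is used for this purpose in \cite{dH}, and here the radius is explicit.

We do not strip off the cells one at a time, since the losses in that procedure multiply. We find one conductivity $\gamma_*$ at which $F'_m$ has an explicit lower bound, and then use analyticity to carry the bound to most other conductivities. The identity cannot serve as $\gamma_*$, because vertex motions are invisible there. We take a small scalar perturbation of $I$ that jumps across every face, which makes these motions visible at the next order. Only moments of degree $O(N)$ are needed, because the projection of a piecewise constant function to a line is a spline with $O(N)$ knots.

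Section 2 contains the general facts on the forward operator. Section 3 proves the three theorems, assuming two core lemmas that are proved in Section 4. Section 5 lists what remains open.

\section{Local Lipschitz stability and small values}

Let $U^n$ be the set of complex symmetric tuples at distance less than $1/(8K)$ from $\Sy^n_{2K}$.

\begin{lemma}\label{lem:hol}
The map $F$ is holomorphic on $U^N$, and $F$, $F'$ and $F''$ are bounded there by $C$. At any conductivity $\gamma$, and for any bounded symmetric field $H$,
\begin{equation}\label{eq:der}
F'(\gamma)[H](f,g)=-\int_\Omega H\nabla u^f\cdot\nabla u^g\,dx .
\end{equation}
\end{lemma}

\begin{proof}
At distance less than $1/(4K)$ from $\Sy^N_{2K}$ we have $\operatorname{Re}\gamma\xi\cdot\bar\xi\ge|\xi|^2/(4K)$. By the Lax--Milgram lemma, $F$ is holomorphic and bounded by $4K$ there. Cauchy's estimates give the bounds on $U^N$. Differentiating the weak formulation gives \eqref{eq:der}.
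\end{proof}

Put
\[
\omega(\gamma)=\min\{\|F_m'(\gamma)[H]\|:\ H\in\Sy^N,\ \|H\|_\infty=1\}.
\]
The next lemma is the usual passage from the derivative to the nonlinear map, as in \cite{LR,dH}.

\begin{lemma}\label{lem:loc}
Let $\gamma\in\Sy^N_{2K}$. If $\tau,\sigma\in\Sy^N$ lie within distance $c\,\omega(\gamma)$ of $\gamma$, then
\[
\omega(\gamma)\|\tau-\sigma\|_\infty\le2\|F_m(\tau)-F_m(\sigma)\|.
\]
\end{lemma}

\begin{proof}
Since $\omega(\gamma)\le C$, the segment from $\sigma$ to $\tau$ lies in $U^N$ when $c$ is small. On this segment $\|F_m'-F_m'(\gamma)\|\le\omega(\gamma)/2$. Integrate along it.
\end{proof}

We use Cartan's minimum modulus estimate in the following form; apply \cite[Lecture 11]{Le} along a chain of discs. Suppose that $g$ is holomorphic with $|g|\le1$ in the $c$-neighbourhood of $[0,1]\subset\mathbb C$, and that $|g(0)|\ge e^{-M}$, where $M\ge1$. Then for $0<\lambda<1$,
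\begin{equation}\label{eq:cartan}
\bigl|\{t\in[0,1]:|g(t)|<(\lambda/2)^{CM}\}\bigr|\le\lambda .
\end{equation}
The reduction of several variables to one by rays goes back to Brudnyi and Ganzburg \cite{BG}; see also \cite{NSV}.

\begin{lemma}\label{lem:small}
Let $\Delta$ be holomorphic on $U^n$ with $|\Delta|\le1$. Suppose that $|\Delta(x_*)|\ge e^{-M}$ for some $x_*\in\Sy^n_{2K}$ and $M\ge1$. If $x$ is a random $s$-perturbation of $x_0\in\Sy^n_K$, then with probability at least $1-\delta$,
\[
|\Delta(x)|\ge\exp\Bigl(-CM\log\frac n{s\delta}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $d=6n$. The point $x$ is uniformly distributed in the ball $\mathcal B\subset\Sy^n_{2K}$ with centre $x_0$ and radius $s$. Let $\mathcal C\subset\Sy^n_{2K}$ be the convex hull of $\mathcal B$ and $x_*$. It is contained in $\mathcal B+[0,x_*-x_0]$, so it is covered by $Cd/s$ balls of radius $s(1+1/d)$. Hence $|\mathcal C|\le Cds^{-1}|\mathcal B|$.

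Let $Z=\{|\Delta|<(\lambda/2)^{CM}\}$. For $y\in\partial\mathcal C$, estimate \eqref{eq:cartan} applies to $t\mapsto\Delta(x_*+t(y-x_*))$. So $Z$ occupies at most the fraction $\lambda$ of each such segment. Polar coordinates about $x_*$ give $|Z\cap\mathcal C|\le d\lambda|\mathcal C|$. The probability that $x\in Z$ is therefore at most $Cd^2\lambda/s$. Take $\lambda=s\delta/(Cd^2)$.
\end{proof}

\section{Proofs of the main theorems}

Put $Q=N/h\ge2$. Constant factors will be absorbed in powers of $Q$. Let $\cV$ be the space of continuous vector fields that are affine on each cell and vanish on $\partial\Omega$. For $V\in\cV$ set
\[
\cL V=(\dv V)I-DV-DV^T\in\Sy^N ,
\]
and note that $\|DV\|_\infty\le Ch^{-1}\|V\|_\infty$. Number the cells, and let $G$ be the scalar function equal to $i/N$ on the $i$th cell. Write $G_D$ for its value on $D$, and put $\gamma_\epsilon=(1+\epsilon G)I$.

We identify a harmonic polynomial $p$ with the current $\partial_\nu p$. This current has norm $\|\nabla p\|_{L^2(\Omega)}$, and its potential for $\gamma=I$ is $p$. For $H\in\Sy^N$ and $V\in\cV$ define a form on $\cJ_m\times\cJ_m$ by
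\begin{equation}\label{eq:B}
B(H,V)(p,q)=\int_\Omega H\nabla p\cdot\nabla q\,dx+\sum_{D\in\mathcal T}G_D\int_D\dv\bigl((\nabla p\cdot\nabla q)V\bigr)\,dx .
\end{equation}
Thus $F_m'(I)[H]=-B(H,0)$.

\begin{lemma}\label{lem:move}
For $V\in\cV$ and $|\epsilon|\le c$,
\[
F_m'(\gamma_\epsilon)[(1+\epsilon G)\cL V]=-\epsilon B(0,V)+O(\epsilon^2h^{-1}\|V\|_\infty).
\]
In particular, $B(\cL V,0)=0$.
\end{lemma}

\begin{proof}
Call the left side $Y(\epsilon)$. For small $t$, the map $\Phi_t=\mathrm{id}+tV$ is a homeomorphism of $\overline\Omega$ that fixes the boundary. With $J_t=I+tDV$, invariance under changes of variables gives
\[
F_m\bigl((1+\epsilon G)(\det J_t)J_t^{-1}J_t^{-T}\bigr)=F_m(\gamma_\epsilon\circ\Phi_t^{-1}).
\]
The left side is analytic in $(\epsilon,t)$, and its $t$-derivative at $t=0$ is $Y(\epsilon)$. At $\epsilon=0$ the right side does not depend on $t$, so $Y(0)=0$. By \eqref{eq:der}, the $\epsilon$-derivative of the right side at $\epsilon=0$ is
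\[
-\sum_DG_D\int_{\Phi_t(D)}\nabla p\cdot\nabla q\,dx .
\]
Differentiating in $t$ gives $Y'(0)=-B(0,V)$. Finally, $Y$ is holomorphic and bounded by $C\|DV\|_\infty$ in a disc of fixed radius, which bounds the remainder.
\end{proof}

The main estimate, proved as Lemma \ref{lem:core} in Section 4, is
\begin{equation}\label{eq:core}
\dist(H,\cL\cV)+\|V\|_\infty\le Q^{CN}\|B(H,V)\|,\qquad H\in\Sy^N,\ V\in\cV ,
\end{equation}
where the distance is taken in $\|\cdot\|_\infty$.

\subsection{Unrestricted cell values}

\begin{proposition}\label{prop:base}
There is $\gamma_*\in\Sy^N_2$ with $\omega(\gamma_*)\ge Q^{-CN}$.
\end{proposition}

\begin{proof}
Let $0<\epsilon\le c$ and $X\in\Sy^N$. Write $(1+\epsilon G)^{-1}X=H+\cL V$, where $\cL V$ is a best approximation from $\cL\cV$. Then $\|H\|_\infty=\dist(H,\cL\cV)$. By Lemma \ref{lem:hol},
\[
F_m'(\gamma_\epsilon)[(1+\epsilon G)H]=-B(H,0)+O(\epsilon\|H\|_\infty).
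\]
Adding the identity of Lemma \ref{lem:move} gives
\[
F_m'(\gamma_\epsilon)[X]=-B(H,\epsilon V)+O\bigl(\epsilon h^{-1}(\|H\|_\infty+\epsilon\|V\|_\infty)\bigr).
\]
Choose $\epsilon=Q^{-C_1N}$ with $C_1$ large. By \eqref{eq:core}, the norm of the right side is at least $\frac12Q^{-CN}(\|H\|_\infty+\epsilon\|V\|_\infty)$. Since $\|X\|_\infty\le C(\|H\|_\infty+h^{-1}\|V\|_\infty)$, we may take $\gamma_*=\gamma_\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Give $\Sy^N$ the Frobenius norm, and give the forms on $\cJ_m$ the Hilbert--Schmidt norm. These norms are equivalent to the previous ones up to factors $Q^C$. Let $J(\gamma)$ be the matrix of $F_m'(\gamma)$ in orthonormal bases. It has $6N$ columns. The function
\[
\Delta(\gamma)=\det\bigl(J(\gamma_*)^TJ(\gamma)\bigr)
\]
is holomorphic on $U^N$. The determinant is a product of $6N$ singular values in absolute value, so Lemma \ref{lem:hol} and Proposition \ref{prop:base} give
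\[
\sup_{U^N}|\Delta|\le Q^{CN},\qquad \Delta(\gamma_*)\ge Q^{-CN^2},\qquad
|\Delta(\gamma)|\le Q^{CN}\omega(\gamma)\quad(\gamma\in\Sy^N_{2K}).
\]
Apply Lemma \ref{lem:small} to $Q^{-CN}\Delta$, with $n=N$ and $M=CN^2\log Q$. With probability at least $1-\delta$ we obtain
\[
\omega(\gamma)\ge\exp\Bigl(-CN^2\log Q\,\log\frac N{s\delta}\Bigr).
\]
Lemma \ref{lem:loc} now gives \eqref{eq:local}. Letting $\delta\to0$ shows that $\omega(\gamma)>0$ almost surely.
\end{proof}

\subsection{Typical catalogues}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We first show that scalar fields are far from $\cL\cV$. Let $H\in\Sy^N$ be scalar on each cell, and let $\eta=\|H-\cL V\|_\infty$ for some $V\in\cV$. The trace-free part $E$ of $\frac12(DV+DV^T)$ is bounded by $C\eta$. Since $V$ vanishes on $\partial\Omega$, integration by parts gives
\[
\int_\Omega|E|^2=\frac12\int_\Omega|DV|^2+\frac16\int_\Omega(\dv V)^2 ,
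\]
with Frobenius norms. Each cell has volume at least $h^3$, so $\|DV\|_\infty\le Q^C\eta$, and then $\|H\|_\infty\le Q^C\eta$. By \eqref{eq:core},
\begin{equation}\label{eq:scalar}
\|B(H,0)\|\ge Q^{-CN}\|H\|_\infty .
\end{equation}

Fix $a\ne a'$ and consider the catalogue $A_i=(1+\epsilon i/k)I$. For this catalogue,
\[
F_m(\gamma^a)-F_m(\gamma^{a'})=-\epsilon B(H,0)+O(\epsilon^2),\qquad H=k^{-1}(a-a')I ,
\]
and $\|H\|_\infty\ge1/k$. With $\epsilon=Q^{-C_1N}/k$ and $C_1$ large, \eqref{eq:scalar} shows that this form has norm at least $Q^{-CN}k^{-2}$. Choose unit currents $f,g\in\cJ_m$ at which the norm is attained.

Now let the catalogue vary. The number $\bigl(F(\gamma^a)-F(\gamma^{a'})\bigr)(f,g)$ is a holomorphic function on $U^k$, bounded by $C$. After dividing it by this bound, apply Lemma \ref{lem:small} with $n=k$, with $M=CN\log(Qk)$, and with $\delta k^{-2N}$ in place of $\delta$. Since
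\[
\log\frac{k^{2N+1}}{s\delta}\le3N\log\frac k{s\delta},
\]
the asserted bound holds for the pair $a,a'$ outside an event of probability $\delta k^{-2N}$. There are fewer than $k^{2N}$ pairs.
\end{proof}

\subsection{An exceptional catalogue}\label{sec:braid}

Let $\Omega=(-\frac12,\frac12)^3$ and $\Omega_j=2^{-j}\Omega$, and let $S=\overline\Omega\setminus\Omega_1$. Put
\[
\mathbb T=\R^2/\mathbb Z^2,\qquad P=\mathbb T/\{\pm1\},\qquad
A=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
The quotient $P$, known as the pillowcase, is a piecewise linear (PL) two-sphere. It is flat except at four cone points. The matrix $A$ induces an orientation preserving PL homeomorphism $\alpha$ of $P$.

Choose PL homeomorphisms $\psi:P\to\partial\Omega$ and $\Psi_0:P\times[0,1]\to S$ with $\Psi_0(\cdot,0)=\psi$ and $\Psi_0(\cdot,1)=\psi/2$. Every orientation preserving PL homeomorphism of a sphere is PL isotopic to the identity \cite[Chapter 3]{RS}. Let $\alpha_t$ be such an isotopy, with $\alpha_0=\mathrm{id}$ and $\alpha_1=\alpha$. Then $\Psi(y,t)=\Psi_0(\alpha_t(y),t)$ is a PL homeomorphism from $P\times[0,1]$ onto $S$, and
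\begin{equation}\label{eq:Psi}
\Psi(y,0)=\psi(y),\qquad\Psi(y,1)=\tfrac12\psi(\alpha(y)).
\end{equation}

Triangulate $S$ so that $\Psi^{-1}$ maps each tetrahedron affinely into a flat chart of $P\times[0,1]$. After a subdivision we may assume that the triangulation of the inner boundary is the half-scale copy of that of the outer boundary. Let $\gamma^\flat=\Psi_*I$, where $I$ is the unit conductivity of the flat product $P\times[0,1]$. It is constant on each tetrahedron.

For $L\ge2$, mesh the shells $2^{-j}S$, $0\le j<L$, by scaling. Mesh $\Omega_L$ by coning its boundary to the origin. Set
\begin{equation}\label{eq:gam}
\gamma_1(x)=\gamma_2(x)=\gamma^\flat(2^jx)\ \text{ on }2^{-j}S,\qquad
\gamma_1=I,\ \ \gamma_2=2I\ \text{ on }\Omega_L .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:worst}]
The catalogue consists of $I$, $2I$ and the finitely many values of $\gamma^\flat$. It lies in some $\Sy^k_K$ and does not depend on $L$. The assertions about the mesh are clear.

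Let $u_1,u_2$ be the potentials of unit currents $f,g$ for $\gamma_1,\gamma_2$, respectively. Their total energies are at most $K$. The weak formulations and Lemma \ref{lem:decay} below give
\[
\bigl|(F(\gamma_1)-F(\gamma_2))(f,g)\bigr|=\Bigl|\int_{\Omega_L}\nabla u_1\cdot\nabla u_2\,dx\Bigr|\le K\exp(-\varphi^L).
\]
In dimension three, $\int_\Omega\det\Phi_*\gamma_1=\int_\Omega\det\gamma_1$ for every $\Phi$. On the other hand, $\int_\Omega(\det\gamma_2-\det\gamma_1)=7\cdot8^{-L}$. If $\|\Phi_*\gamma_1-\gamma_2\|_{L^\infty}\le1$, it follows that $7\cdot8^{-L}\le C\|\Phi_*\gamma_1-\gamma_2\|_{L^\infty}$.
\end{proof}

\section{Core computations}

\subsection{The linearized estimate}

The proof starts from Calder\'on's complex harmonic functions \cite{Cal}, in polynomial form. The passage from moments to high frequencies is in the spirit of Tur\'an's inequality for exponential sums. The qualitative statement that $F'(I)$ has kernel $\cL\cV$ is due to Garde \cite[Theorem 1.3]{Ga}; we do not use it.

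\begin{lemma}\label{lem:core}
Estimate \eqref{eq:core} holds.
\end{lemma}

\begin{proof}
We write $x\lesssim y$ for $x\le Q^Cy$. Each cell is the image of a reference tetrahedron under an affine map whose derivative and inverse derivative are $\lesssim1$. Therefore Korn's inequality, the trace inequality and the equivalence of norms of affine functions hold on the cells with constants $\lesssim1$.

Since $B(\cL\cV,0)=0$, we may assume that $\|H\|_\infty=\dist(H,\cL\cV)$. We normalize $\|H\|_\infty+\|V\|_\infty=1$ and put $\beta=\|B(H,V)\|$. Suppose that
\[
0<b\le\tfrac14,\qquad\beta\le b^{m+1}.
\]
We shall prove that $1\lesssim b^{1/4}$. As $m=8N$, this implies $\beta\ge Q^{-CN}$.

Define the measure
\[
\mu=\sum_DG_D\,(V\cdot\nu_D)\,dS|_{\partial D},
\]
which is carried by the interior faces. Put
\[
T=(\tr H)I-H,\qquad\mathcal M=T\,dx+2\mu I ,
\]
where $T$ is extended by zero to $\R^3$. The matrix measure $\mathcal M$ has total variation $\lesssim1$. By the divergence theorem, $B(H,V)(p,q)$ is the pairing of $H\,dx+\mu I$ with $\nabla p\otimes\nabla q$.

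\medskip\noindent\emph{Step 1: moments.}
Let $\theta,e,e'$ be an orthonormal basis and put $z=(\theta+ie')\cdot x$. Powers of $z$ and of $\bar z$ are harmonic. For symmetric $H$,
\[
H\nabla z\cdot\nabla\bar z=H\theta\cdot\theta+He'\cdot e'=Te\cdot e .
\]
Hence, for $0\le j,l<m$,
\[
\int z^j\bar z^l\,d(\mathcal Me\cdot e)=B(H,V)\Bigl(\frac{z^{j+1}}{j+1},\frac{\bar z^{l+1}}{l+1}\Bigr).
\]
Since $|z|\le1$ on $\Omega$, the right side is bounded by $C\beta$. Expanding $\theta\cdot x=(z+\bar z)/2$ gives
\begin{equation}\label{eq:mom}
\Bigl|\int(\theta\cdot x)^j\,d(\mathcal Me\cdot e)\Bigr|\le C\beta,\qquad0\le j<m .
\end{equation}

\medskip\noindent\emph{Step 2: from moments to all frequencies.}
Let $s_1,\dots,s_m\in[-1,1]$ be the list obtained by writing down twice, for every cell, the four values of $\theta\cdot x$ at its vertices. Let $g$ be a smooth function of one variable, and denote its divided differences by $g[\,\cdots]$. Let $D$ be a cell with vertices $v_0,\dots,v_3$, and let $\Gamma$ be its face with vertices $v_0,v_1,v_2$ and barycentric coordinates $\lambda_0,\lambda_1,\lambda_2$. The Hermite--Genocchi formula \cite{dB} gives
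\begin{align*}
\int_Dg'''(\theta\cdot x)\,dx&=6|D|\;g[\theta\cdot v_0,\theta\cdot v_1,\theta\cdot v_2,\theta\cdot v_3],\\
\int_\Gamma\lambda_i\,g'''(\theta\cdot x)\,dS&=2|\Gamma|\;g[\theta\cdot v_0,\theta\cdot v_1,\theta\cdot v_2,\theta\cdot v_i].
\end{align*}
The field $T$ is constant on cells, and the density of $\mu$ is affine on faces. So $\int g'''(\theta\cdot x)\,d(\mathcal Me\cdot e)$ is a fixed linear combination of divided differences of $g$ on sublists of $s_1,\dots,s_m$. It is therefore unchanged when $g$ is replaced by its Hermite interpolation polynomial
\[
\sum_{j=0}^{m-1}g[s_1,\dots,s_{j+1}]\,(s-s_1)\cdots(s-s_j).
\]
Take $g(s)=e^{-its}/(-it)^3$ with $t\neq0$ real. Then $|g[s_1,\dots,s_{j+1}]|\le|t|^{j-3}/j!$. The third derivative of $(s-s_1)\cdots(s-s_j)$ vanishes for $j<3$, and in general the absolute values of its coefficients sum to at most $j^32^j$. By \eqref{eq:mom},
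\[
|\widehat{\mathcal M}(t\theta)e\cdot e|\le C\beta\sum_{j=3}^{m-1}\frac{j^32^j}{j!}|t|^{j-3}\le C\beta(1+|t|)^m .
\]
Let $\Pi=\Pi(\xi)$ be the orthogonal projection onto $\xi^\perp$. Since $\theta$ and $e\perp\theta$ are arbitrary, polarization gives
\begin{equation}\label{eq:freq}
|\Pi\widehat{\mathcal M}(\xi)\Pi|\le Cb\qquad\text{for }0<|\xi|\le b^{-1}-1 .
\end{equation}

\medskip\noindent\emph{Step 3: the vertex motion is small.}
Let $\Sigma$ be a smooth, compactly supported, symmetric and divergence-free matrix field. Then $\widehat\Sigma=\Pi\widehat\Sigma\Pi$. We use Parseval's formula, with \eqref{eq:freq} at low frequencies and $|\widehat{\mathcal M}|\lesssim1$ at the others, and obtain
\begin{equation}\label{eq:test}
\Bigl|\int\Sigma:d\mathcal M\Bigr|\lesssim b\int(1+|\xi|)|\widehat\Sigma(\xi)|\,d\xi .
\end{equation}

Fix an interior face. Choose Cartesian coordinates in which it lies in $\{x_3=0\}$ and has barycentre $0$. The heights of a cell are at least $2h$, so the ball $\{|x|<h/2\}$ meets only the two adjacent cells. Let $y$ be a point of the face with $|y|\le h/8$. Let $\chi(x_1,x_2)$ be a standard mollifier, radial about $y$ and of radius $h/8$. Let $w(x_3)$ be $x_3^2/2$ times a standard cutoff that is supported in $|x_3|\le h/8$ and equals one near $0$. Put $\phi=\chi w$ and
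\[
\Sigma_{22}=\partial_3^2\phi,\qquad\Sigma_{33}=\partial_2^2\phi,\qquad\Sigma_{23}=\Sigma_{32}=-\partial_2\partial_3\phi ,
\]
with all other entries zero. This field is divergence free, and the integral on the right of \eqref{eq:test} is $\lesssim1$.

On the support of $\Sigma$, the field $T$ is constant on each side of the face. The terms of $\int\Sigma:T\,dx$ that contain $\partial_2$ vanish on integration in $x_2$. The remaining term vanishes because $w'(0)=0$. On the face, $\tr\Sigma=\chi$, and $V_3$ is affine. Hence
\[
\int\Sigma:d\mathcal M=2\,[G]\,V_3(y),
\]
where the jump $[G]$ has absolute value at least $1/N$. Thus $|V_3|\lesssim b$ on a disc of radius $h/8$, and so on the whole face.

An interior vertex of a cell lies on three faces of that cell, and these are interior faces. Their normals form a basis whose dual basis is $\lesssim1$. Therefore
\begin{equation}\label{eq:V}
\|V\|_\infty\lesssim b .
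\end{equation}

\medskip\noindent\emph{Step 4: $H$ is close to $\cL\cV$.}
By \eqref{eq:V}, the total variation of $\mu$ is $\lesssim b$. So \eqref{eq:freq} gives $|\Pi\widehat T\Pi|\lesssim b$ for $|\xi|\le R:=b^{-1/2}$. For each cell, $\|1_D(\cdot+y)-1_D\|_{L^2}^2\le C|y|$. Averaging over $|y|=1/R$ and using Plancherel's theorem gives $\int_{|\xi|>R}|\widehat T|^2\lesssim R^{-1}$. Define $r$ by $\widehat r=\Pi\widehat T\Pi$. Then
\[
\|r\|_{L^2}^2\lesssim b^2R^3+R^{-1}\lesssim b^{1/2}.
\]
The matrix $\widehat T-\widehat r$ has the form $\xi\otimes a+a\otimes\xi$ with $|\xi||a|\le C|\widehat T|$. As $\widehat T$ is bounded and square integrable, there is a real vector field $Z\in H^1(\R^3)$ with
\[
T-r=DZ+DZ^T .
\]

By Korn's inequality, on each cell $D$ there is an affine field $Z_D$ with
\[
DZ_D+DZ_D^T=T|_D,\qquad\|Z-Z_D\|_{H^1(D)}\lesssim b^{1/4}.
\]
The set $D_0=\{|x|<2\}\setminus\overline\Omega$ is a fixed connected Lipschitz domain on which $T=0$. So the same holds on $D_0$, with an infinitesimal rigid motion $Z_{D_0}$. Subtracting it from all the fields, we may assume that $Z_{D_0}=0$.

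If two of these $N+1$ regions share a face, the trace inequality shows that their affine fields differ by $\lesssim b^{1/4}$ on that face, and in particular at its vertices. Any two regions adjacent to a vertex $v$ are joined by a chain of at most $N+1$ regions in which consecutive ones share a face containing $v$. To see this, follow a generic path on a small sphere about $v$ and remove repetitions. Hence all the values $Z_D(v)$ agree up to $\lesssim b^{1/4}$, and they are $\lesssim b^{1/4}$ if $v\in\partial\Omega$.

Define $\widetilde V\in\cV$ by choosing one of these values at each interior vertex. Then $\widetilde T=D\widetilde V+D\widetilde V^T$ satisfies $\|T-\widetilde T\|_\infty\lesssim b^{1/4}$. Finally,
\[
H=\tfrac12(\tr T)I-T,\qquad\cL\widetilde V=\tfrac12(\tr\widetilde T)I-\widetilde T .
\]
So $\|H\|_\infty=\dist(H,\cL\cV)\lesssim b^{1/4}$. Together with \eqref{eq:V}, this gives $1\lesssim b^{1/4}$.
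\end{proof}

\subsection{Decay through the shells}

Separation of variables along the orbits of a hyperbolic matrix is familiar from the spectral theory of Sol-manifolds \cite{BDV}. Krymskii, Logunov and Pagano \cite{KLP} constructed a uniformly elliptic equation on a cylinder that has a solution with doubly exponential decay. We need such decay for all solutions at once, and in a domain of $\R^3$. Passing from the torus to the pillowcase makes this possible.

\begin{lemma}\label{lem:decay}
Let $\gamma$ be one of the conductivities \eqref{eq:gam}, and let $u\in H^1(\Omega)$ be a real solution of $\nabla\cdot\gamma\nabla u=0$. With $\epsilon=\exp(-\varphi^L)$,
\[
\int_{\Omega_L}\gamma\nabla u\cdot\nabla u\,dx\le\epsilon\int_{\Omega\setminus\Omega_L}\gamma\nabla u\cdot\nabla u\,dx .
\]
\end{lemma}

\begin{proof}
Call the two integrals $E_{\rm in}$ and $E_{\rm out}$. For $0\le j<L$ put
\[
U_j(y,t)=u\bigl(2^{-j}\Psi([y],t)\bigr),\qquad(y,t)\in\mathbb T\times(0,1),
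\]
where $[y]$ is the class of $y$ in $P$. This identifies the $H^1$ functions on the $j$th shell with the functions in $H^1(\mathbb T\times(0,1))$ that are even in $y$. The energy on that shell is $2^{-j-1}\int|\nabla U_j|^2$. By \eqref{eq:Psi}, the traces on neighbouring shells agree exactly when $U_j(y,1)=U_{j+1}(Ay,0)$. Since $A$ is symmetric, in terms of Fourier coefficients this reads $\widehat U_j(A\eta,1)=\widehat U_{j+1}(\eta,0)$.

For $\xi\in\mathbb Z^2$ and $t\in[j,j+1]$ define
\[
u_\xi(t)=\widehat U_j(A^{-j}\xi,t-j),\qquad k_\xi(t)=2\pi|A^{-j}\xi|,\qquad w(t)=2^{-j-1}.
\]
Each $u_\xi$ is continuous on $[0,L]$, and
\[
E_{\rm out}=\sum_\xi\int_0^Lw\,e_\xi\,dt,\qquad e_\xi=|u_\xi'|^2+k_\xi^2|u_\xi|^2 .
\]

Every nonconstant mode has a very high frequency at one end of $[0,L]$. Indeed, let $\xi\ne0$ and $\eta=A^{1-L}\xi$. With the Fibonacci numbers $f_n$ we have $A^n=f_{2n}A-f_{2n-2}I$. Also, $\det(\eta,A\eta)=\eta_1^2-\eta_1\eta_2-\eta_2^2$ is a nonzero integer. Hence
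\[
|\xi||\eta|\ge|\det(\eta,A^{L-1}\eta)|\ge f_{2L-2}\ge\varphi^{2L-4},
\]
and therefore
\begin{equation}\label{eq:k}
\int_0^Lk_\xi\,dt\ge2\pi(|\xi|+|\eta|)\ge4\pi\varphi^{L-2}\ge\varphi^L .
\end{equation}

We now make an Agmon-type estimate with a separate weight for each mode. For $\xi\ne0$ put
\[
\chi_\xi(t)=\max\Bigl\{\exp\Bigl(-\int_t^Lk_\xi\Bigr)-\epsilon,\ 0\Bigr\}.
\]
By \eqref{eq:k}, $\chi_\xi(0)=0$. Moreover, $\chi_\xi(L)=1-\epsilon$ and $0\le\chi_\xi'\le k_\xi(\chi_\xi+\epsilon)\le k_\xi$.

Define $v$ on the shells by $v_\xi=\chi_\xi u_\xi$ for $\xi\ne0$ and $v_0=0$. On $\Omega_L$ set $v=(1-\epsilon)(u-u_0(L))$, where $u_0(L)$ is the zeroth mode at $t=L$. Since $\chi_{-\xi}=\chi_\xi$, the lifted functions are real and even. They have finite energy, and all traces match, so $v\in H^1_0(\Omega)$. Testing the equation with $v$ gives
\[
0=(1-\epsilon)E_{\rm in}+\sum_{\xi\ne0}\int_0^Lw\bigl(\chi_\xi e_\xi+\chi_\xi'\operatorname{Re}(u_\xi'\overline{u_\xi})\bigr)\,dt .
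\]
Since $|\chi_\xi'u_\xi'u_\xi|\le\frac12(\chi_\xi+\epsilon)e_\xi$, we obtain $(1-\epsilon)E_{\rm in}\le\frac\epsilon2E_{\rm out}$. As $\epsilon\le\frac12$, the lemma follows.
\end{proof}

\section{Concluding remarks}

On every tetrahedral mesh, a typical anisotropic conductivity is locally determined by $O(N^2)$ explicit currents with a singly exponential constant. For a typical catalogue of materials the determination is global. The worst case is doubly exponential, and the cause is not the change-of-variables ambiguity. The proofs rest on two observations.
\begin{itemize}
\item[(i)] A stability bound at a single conductivity passes to most conductivities, with only a polynomial loss in its logarithm. No ordering of the cells and no exposed corners are needed.
\item[(ii)] In three dimensions a bounded anisotropy can twist nested spheres so that the frequency of every nonconstant mode changes geometrically from one sphere to the next.
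\end{itemize}

The following questions are not settled here.
\begin{itemize}
\item Theorem \ref{thm:local} is local. By Garde's generic uniqueness theorem \cite[Theorem 1.4]{Ga} and compactness, its constant is also valid between $\gamma$ and every element of $\Sy^N_{2K}$ whose full data are close enough to $F(\gamma)$. We have no bound on how close they must be.
\item We use measurements on the whole boundary. Data on a part of it, as in \cite{dH}, would require a corresponding version of Lemma \ref{lem:core}.
\item The meshes in Theorem \ref{thm:worst} are graded. We do not know whether doubly exponential instability can occur on quasi-uniform meshes.
\item We do not claim that the power $N^2$ in Theorems \ref{thm:local} and \ref{thm:global} is optimal.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AAFS} G. S. Alberti, N. Aroua, A. Felisi and M. Santacesaria, Improved sample complexity for the Calder\'on problem with finite measurements, arXiv:2612.22476.
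\bibitem{ADG} G. Alessandrini, M. V. de Hoop and R. Gaburro, Uniqueness for the electrostatic inverse boundary value problem with piecewise constant anisotropic conductivities, Inverse Problems 33 (2017), 125013.
\bibitem{AV} G. Alessandrini and S. Vessella, Lipschitz stability for the inverse conductivity problem, Adv. Appl. Math. 35 (2005), 207--241.
\bibitem{BDV} A. V. Bolsinov, H. R. Dullin and A. P. Veselov, Spectra of Sol-manifolds: arithmetic and quantum monodromy, Comm. Math. Phys. 264 (2006), 583--611.
\bibitem{dB} C. de Boor, Divided differences, Surv. Approx. Theory 1 (2005), 46--69.
\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, On an extremal problem for polynomials in $n$ variables, Math. USSR Izv. 7 (1973), 345--356.
\bibitem{Cal} A. P. Calder\'on, On an inverse boundary value problem, Seminar on Numerical Analysis and its Applications to Continuum Physics, Rio de Janeiro, 1980, 65--73.
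\bibitem{Car} C. I. C\^arstea, The Calder\'on problem for piecewise polynomial anisotropic conductivities on partitions with many flat faces, arXiv:2606.15977.
\bibitem{GS} R. Gaburro and E. Sincich, Lipschitz stability for the inverse conductivity problem for a conformal class of anisotropic conductivities, Inverse Problems 31 (2015), 015008.
\bibitem{Ga} H. Garde, Uniqueness, Lipschitz stability, and reconstruction in the piecewise constant anisotropic Calder\'on problem, arXiv:2612.43701.
\bibitem{dH} M. V. de Hoop, T. Furuya, C.-L. Lin, G. Nakamura and M. Vashisth, Local recovery of a piecewise constant anisotropic conductivity in EIT on domains with exposed corners, arXiv:2202.06739.
\bibitem{KNS} B. Kaltenbacher, A. Neubauer and O. Scherzer, Iterative Regularization Methods for Nonlinear Ill-Posed Problems, de Gruyter, 2008.
\bibitem{KLP} S. Krymskii, A. Logunov and F. Pagano, Eigenfunctions with double exponential rate of localization, arXiv:2501.15354.
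\bibitem{LR} A. Lechleiter and A. Rieder, Newton regularizations for impedance tomography: convergence by local injectivity, Inverse Problems 24 (2008), 065009.
\bibitem{Le} B. Ya. Levin, Lectures on Entire Functions, Amer. Math. Soc., 1996.
\bibitem{NSV} F. Nazarov, M. Sodin and A. Volberg, Local dimension-free estimates for volumes of sublevel sets of analytic functions, Israel J. Math. 133 (2003), 269--283.
\bibitem{OAI} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, 2026, github.com/openai/math.
\bibitem{Ro} L. Rondi, A remark on a paper by Alessandrini and Vessella, Adv. Appl. Math. 36 (2006), 67--69.
\bibitem{RS} C. P. Rourke and B. J. Sanderson, Introduction to Piecewise-Linear Topology, Springer, 1972.
\bibitem{ST} D. A. Spielman and S.-H. Teng, Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time, J. ACM 51 (2004), 385--463.
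\bibitem{Rand} The Calder\'on problem with random conductivities: Lipschitz stability with high probability, arXiv:2612.22558.
\end{thebibliography}

\end{document}
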